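\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Bootstrap rivers and the $t^{-1/2}$ law\\ for the kinks of Rule 18}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cells equal to $-1$ in the array of a Bootstrap Random Walk form coalescing paths, called rivers, which are all driven by a single coin per row. We prove that, whatever the bias of the walk, the rivers converge to the Brownian web.

Our main result concerns Rule 18, a nonlinear cellular automaton built on the same array. Its defects, called kinks, annihilate in pairs, and Grassberger observed in 1983 that their number decays like $t^{-1/2}$. We establish this exponent for localized disturbances. If an arbitrary word on $[-L,L]$ is placed in the random kink-free background, then at any time $t$ with $L\le t/\log^8t$ at most $(1+L/\sqrt t)\log^5t$ kinks remain, with high probability. The bound is uniform over all words, however dense their kinks, and is attained up to the logarithmic factor.
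\end{abstract}

\section{Introduction}

This paper determines how fast the defects of a chaotic cellular automaton disappear, by way of the array that defines the Bootstrap Random Walk (BRW). Row 0 of that array consists of independent signs with mean $2p-1$, and every further row lists the partial products of the row above. Collevecchio, Hamza and Shi \cite{CHS} for $p=1/2$, and Collevecchio, Hamza and Liu \cite{CHL} for all $p$, proved invariance principles for a fixed number of rows. The latter also remarked that, in the array as a whole, the cells equal to $-1$ look like rivers running between triangular islands.

We make this picture precise. Each such cell has exactly one successor in the next row, and the successors trace a simple random walk. These walks are very far from independent: given the current row, the next step of one river determines the next step of all the others. Nevertheless, their scaling limit is the Brownian web, as it is for independent coalescing walks.

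The rivers are also the ancestral lines of Wolfram's Rule 18. This deterministic automaton has two pure phases, separated by kinks. Grassberger \cite{G83,G84} found numerically that the kinks diffuse and annihilate, their density decaying like $t^{-1/2}$, and Lind \cite{Lind} turned these observations into conjectures. Eloranta and Nummelin \cite{EN} proved that a single kink performs a random walk. With many kinks there is a feedback. The automaton receives no fresh noise, and every annihilation alters the medium that moves the surviving kinks.

We prove Grassberger's exponent for every localized disturbance of the pure phases. The disturbance may carry a positive density of kinks, and it may fill all but a polylogarithmic fraction of the distance that information travels by time $t$. The proof compares two costs. Prescribing where the annihilations of $2n$ kinks take place makes the dynamics linear, and costs $O(n\log t)$ bits. Keeping $n$ rivers apart for $T$ rows in a strip of width $W$ costs at least a constant times
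\[
\frac{nT}{W^2/n^2+W\log W}
\]
bits, wherever the annihilations are. So the number of kinks must halve soon after the diffusive time $W^2/n^2$ and the crossing time $W$ have both elapsed.

Section 2 defines the models, states the results and their limitations, and reviews earlier work. Section 3 treats the rows as a Markov chain and ends with the convergence to the Brownian web. Section 4 proves the decay law. Three elementary lemmas are left to the Appendix.

\section{Model set-up and main results}

\subsection{The model}

A \emph{row} is an element $y$ of $\{0,1\}^{\Z}$, and site $i$ is \emph{occupied} if $y(i)=1$. Entries are added modulo 2. Set
\[
(Dy)(i)=y(i-1)+y(i).
\]
Write the BRW array as $\eta_{k,n}=(-1)^{y_k(n)}$, with $y_k(n)=0$ for $n\le0$. Then $y_0(1),y_0(2),\ldots$ are independent, equal to $0$ with probability $p\in(0,1)$, and $Dy_{k+1}=y_k$ for $k\ge0$.

Every row has two preimages under $D$, which are complementary. In a \emph{fair array}, $y_0$ is given and each $y_{k+1}$ is one of the two preimages of $y_k$, chosen by an independent fair coin.

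In either array, if $i$ is occupied in row $k$, then exactly one of $i-1$ and $i$ is occupied in row $k+1$. Moving to it is a \emph{step}, equal to $-1$ in the first case and $+1$ in the second. Repeating this gives the \emph{river} from $(k,i)$. Its steps are the increments of its \emph{position} $2i+k$. Rivers merge when they meet, and never cross.

\emph{Rule 18} is the evolution $(\omega_t)_{t\ge0}$ in $\{0,1\}^{\Z}$ given by
\[
\omega_{t+1}(z)=1\quad\Longleftrightarrow\quad \omega_t(z)=0\ \text{ and }\ \omega_t(z-1)\ne\omega_t(z+1).
\]
A \emph{kink} is a pair of consecutive ones at odd distance. Let $K_t$ be the number of kinks of $\omega_t$. It never increases (Lemma \ref{linear}). A \emph{pure phase} has independent fair bits on one parity class of sites and zeros on the other. It has no kinks, and Rule 18 exchanges the two pure phases.

We call $\omega_0$ a \emph{disturbance of radius $L$} if it is deterministic on $[-L,L]$ and is given by independent pure phases on the two remaining half-lines. The word on $[-L,L]$ and the two parities are arbitrary.

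Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{The main results}

We begin with the rivers. As in \cite{FINR,SSS}, the distance between paths $f$ and $g$ with starting times $s,s'\ge0$ is
\begin{equation}\label{metric}
|\tanh s-\tanh s'|\vee\sup_{r\ge s\wedge s'}\frac{|\tanh f(r\vee s)-\tanh g(r\vee s')|}{1+r}.
\end{equation}
Compact subsets of the completed path space carry the Hausdorff metric. The closure of a system of coalescing standard Brownian motions, started from a countable dense subset of $\R\times[0,\infty)$, is almost surely compact, and its law does not depend on that subset \cite{FINR}. This is the \emph{Brownian web} $\mathcal W_+$ on the half-plane.

Given integers $n_N$, let $\mathcal X_N$ be the closure of the set of all rivers, linearly interpolated, after the rescaling
\[
(k,i)\longmapsto\Big(\frac{2(i-n_N)+k}{\sqrt N},\ \frac kN\Big).
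\]

\begin{Theorem}\label{web}
$\mathcal X_N$ converges in law to $\mathcal W_+$ in each of the following cases.
\begin{enumerate}
\item The array is fair, and its top row is arbitrary and may depend on $N$.
\item The array is that of the BRW, with any $p\in(0,1)$, and $n_N/(N\log N)\to\infty$.
\end{enumerate}
\end{Theorem}

The next statement is the main result of the paper.

\begin{Theorem}\label{decay}
There is $t_0$ such that the following hold for all integers $t\ge t_0$ and $1\le L\le t/\log^8t$.
\begin{enumerate}
\item For every disturbance of radius $L$,
\[
\PP\Big(K_t>\Big(1+\frac L{\sqrt t}\Big)\log^5t\Big)\le e^{-\log^5t}.
\]
\item For some disturbance of radius $L$,
\[
\PP\Big(K_t\ge\frac L{\sqrt t\,\log t}\Big)\ge\frac12 .
\]
\end{enumerate}
\end{Theorem}

Thus, uniformly in $\sqrt t\le L\le t/\log^8t$, the largest value of $\E[K_t]/L$ over all disturbances of radius $L$ is $t^{-1/2}(\log t)^{O(1)}$. By conditioning, part 1 also holds for a random word with any law, independent of the background, and in particular for independent fair bits.

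\begin{Remark}
Grassberger's original setting has independent fair bits on the \emph{whole} line. We do not settle that case, because our proof uses the pure phases as its source of randomness. Nor do we prove the lower bound for a typical word.
\end{Remark}

\subsection{Literature review}

\subsubsection{Kinks of Rule 18}

The closest earlier result is the single-kink theorem of \cite{EN}. Jen \cite{Jen} showed that inserting one zero into each kink turns Rule 18 into a linear rule, except when kinks collide. Our Lemma \ref{linear} is a version of her construction. Sabri\'e and T\"orm\"a \cite{ST} describe the configurations with at most two kinks in the generic limit set, as a step toward the conjecture of Grassberger and Lind. We know of no published proof of a decay rate for the number of kinks.

\subsubsection{The three-dot system and coalescing paths}

The relation $Dy_{k+1}=y_k$ defines Ledrappier's three-dot system \cite{Led}. Quint \cite{Quint} studied percolation of its occupied sites under invariant measures. Lemma \ref{regen} below extends the perfect mixing property of \cite{CHS,CHL}, with rows and columns exchanged. Lemma \ref{column} is a crude mixing bound for a chain of the kind analysed by Diaconis and Graham \cite{DG}. The Brownian web goes back to Arratia and to T\'oth and Werner. Our passage from finitely many paths to the whole web follows the usual lines, surveyed in \cite{SSS}.

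\section{A Markov chain set-up}

Annihilations in Rule 18 will erase sites, so we allow for this from the start. For a finite set $A\subset\Z$, let $\phi_A:\Z\to\Z\setminus A$ be the increasing bijection that is the identity far to the left, and let $E_Ay=y\circ\phi_A$.

A \emph{pattern} is a deterministic sequence $\Pi=(\Pi_k)_{k\ge0}$ of subsets of $\Z$ with $q=\sum_k|\Pi_k|<\infty$. We call the elements of $\Pi_k$ the \emph{insertions} at step $k$. A \emph{$\Pi$-array} is a Markov chain in which $y_{k+1}$ is uniform among the $2^{|\Pi_k|+1}$ solutions of
\begin{equation}\label{chain}
E_{\Pi_k}Dy_{k+1}=y_k .
\end{equation}
The empty pattern gives a fair array. The array is \emph{stationary} if $y_0$ consists of independent fair bits. Every row then has this same law. Let $\F_k=\sigma(y_0,\dots,y_k)$, and let $\F_k$ be trivial for $k<0$.

A river now goes from $i$ to the occupied one of $\phi_{\Pi_k}(i)-1$ and $\phi_{\Pi_k}(i)$, with step $-1$ or $+1$ respectively. Complementing $y_{k+1}$ preserves \eqref{chain} and reverses every step. Hence
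\begin{equation}\label{sym}
\text{given $\F_k$, the vector of all steps from row $k$ is symmetric in law.}
\end{equation}
In particular, the steps of one river are independent fair signs.

\begin{lemma}\label{regen}
Let $I$ be an interval of $m$ sites, and let $r$ be the number of insertions at steps $k,\dots,k+m-1$. Given $\F_k$, each value of $y_{k+m}|_I$ has probability at most $2^{r-m}$. In particular, $y_{k+m}|_I$ is uniform if $r=0$.
\end{lemma}

\begin{proof}
We may assume $r<m$. Condition on $\F_{k+r}$ and on the values of $Dy_{j+1}$ on $\Pi_j$ for $k+r\le j<k+m$. There remain $2^{m-r}$ equally likely continuations up to row $k+m$. It suffices to show that any two of them differ on $I$ in that row.

Their difference is identically $1$ in the first row where they differ. If it has a run of $\ell$ zeros in row $j+1$, then by \eqref{chain} it has a run of at least $\ell-1-|\Pi_j|$ zeros in row $j$. So its runs of zeros in row $k+m$ have length at most $(m-r-1)+r<m$.
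\end{proof}

\begin{lemma}\label{indep}
For an interval $J$, consider $y_k|_J$ together with the first $m$ steps of the rivers from $\{k\}\times J$. These data are a function of the restriction of $y_{k+m}$ to $[\min J-m,\max J+q]$. In a stationary array, the data of intervals at mutual distance greater than $m$ are independent.
\end{lemma}

\begin{proof}
Put $J_k=J$ and $J_{j+1}=[\phi_{\Pi_j}(\min J_j)-1,\ \phi_{\Pi_j}(\max J_j)]$. The restriction of $y_{j+1}$ to $J_{j+1}$ determines $y_j|_{J_j}$ and the steps from $J_j$. The distance between two such intervals decreases by at most one per row, so they are still disjoint in row $k+m$.
\end{proof}

Say that two rivers make a \emph{move} when they take opposite steps. The next lemma shows that they move at a positive rate from every initial row.

\begin{lemma}\label{pair}
There is $\gamma>0$ with the following property. Suppose that two rivers are at sites $a$ and $a+d$ of row $k$, with $d\ge1$, and that the next $4d$ steps have no insertion. Then the number $Q$ of moves in these steps satisfies
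\[
\E\big[e^{-\min(Q,d/2)}\,\big|\,\F_k\big]\le e^{-4\gamma d}.
\]
\end{lemma}

\begin{proof}
Take $k=0$ and condition on $y_0$. The rows $f_j(i)=y_j(i)+y_j(i+d)$ satisfy $Df_{j+1}=f_j$. If $Q=0$, they vanish along the left river. Now if $f_j$ vanishes on $[a-j,a]$, then $f_{j+1}$ is constant on $[a-j-1,a]$. This interval contains the river, so the constant is $0$. By induction $y_{4d}(a)=y_{4d}(a+d)$, and Lemma \ref{regen} gives $\PP(Q=0)\le1/2$.

Next let $d\ge2$ and $m=\lfloor d/2\rfloor$. If $Q\le d/20$, then in row $4d-m$ the rivers are at sites $i,i'$ with $m<i'-i\le2d$. There are at most $(4d+1)^2$ possible pairs. Fix one. By Lemma \ref{regen}, $y_{4d}$ is uniform on $[i-m,i']$. By Lemma \ref{indep}, given that both sites are occupied, their rivers make a Binomial$(m,1/2)$ number of moves in $m$ steps. Therefore $\PP(Q\le d/20)\le(4d+1)^2e^{-cd}$.

The second bound proves the lemma for all large $d$, and the first covers the finitely many remaining values.
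\end{proof}

We call the $4d$ steps in Lemma \ref{pair} an \emph{episode}. Along successive disjoint episodes started at stopping times,
\begin{equation}\label{super}
\exp\Big(\gamma\cdot(\text{total length})-\sum\min(Q,d/2)\Big)\quad\text{is a supermartingale.}
\end{equation}

\begin{Prop}\label{coal}
In a fair array with any top row, two rivers that start $d$ sites apart are still distinct after $k$ steps with probability at most $Cd/\sqrt k$. Consequently, the rivers from an interval of $m$ sites occupy on average at most $1+Cm/\sqrt k$ sites after $k$ steps.
\end{Prop}

\begin{proof}
We may assume that $k$ is large and $d\le\sqrt k$. Let $\beta=\min(\gamma/4,1/16)$. By \eqref{sym}, the distance observed at the moves is a simple random walk absorbed at $0$. It survives $\beta k$ moves with probability at most $Cd/\sqrt k$.

Suppose instead that the rivers stay distinct and make fewer than $\beta k$ moves. Their distance then stays below $k/8$, so the consecutive episodes completed by row $k$ have total length at least $k/2$. The supermartingale \eqref{super} thus reaches $e^{\gamma k/4}$, which has probability at most $e^{-\gamma k/4}$.

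The last claim follows by summing over pairs of consecutive occupied sites.
\end{proof}

\subsection*{Proof of Theorem \ref{web}}

Consider first a fair array, and take $n_N=0$ by translation. Let $m=\lfloor N^{1/3}\rfloor$. For $z=(x,s)\in\R\times[0,\infty)$, let $X^z$ be the rescaled river from an occupied site of row $\max(\lfloor sN\rfloor,m)$ whose position is nearest to $x\sqrt N$. By Lemma \ref{regen}, its starting point tends to $z$ in probability.

\emph{Finitely many rivers.} Each $X^z$ is a rescaled simple random walk in the filtration $(\F_k)$. The product of the next steps of two rivers is $\F_k$-measurable, so their bracket is the sum of these products.

Fix $k\in[N^{2/3},N^2]$ and two sites of row $k$, more than $m$ apart, with positions in $[-N^{3/5},N^{3/5}]$. By Lemmas \ref{regen} and \ref{indep}, the probability that both are occupied and that the first $m$ products sum to more than $m^{2/3}$ in absolute value is at most $2\exp(-m^{1/3}/2)$. With probability tending to one, this happens for no such choice.

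In any subsequential limit, the paths are therefore Brownian motions in a common filtration, and the bracket of two of them is constant while they are apart. Their difference is a martingale of constant sign, so it remains at zero once it gets there. By L\'evy's characterization, the limit is a system of coalescing Brownian motions.

\emph{All rivers.} Fix a small $\epsilon>0$ and a large $R$. Consider the points $z$ of $\epsilon\Z\times\delta\Z$ in $[-R-1,R+1]\times[0,R+1]$. If $\delta<\epsilon$ is small enough and $N$ is large, then with probability at least $1-\epsilon$ none of these $X^z$ moves by more than $\epsilon/3$ within time $3\delta$ of its start. Rivers do not cross. Hence a river starting in $[-R,R]\times[j\delta,(j+1)\delta)$, with $j\delta\le R$, stays within $C\epsilon$ of its starting position until time $(j+3)\delta$.

By Proposition \ref{coal}, applied from time $(j+1)\delta$, the number of sites that these rivers occupy at time $(j+2)\delta$ is tight. Add to our points a grid of mesh $\epsilon'$ at each such time. By Proposition \ref{coal} again, the river from any one of these sites fails to merge with the nearest grid river within time $\delta$ with probability at most $C\epsilon'/\sqrt\delta+o(1)$. Taking $\epsilon'$ small, we obtain a finite set $F$ such that, with probability at least $1-2\epsilon$, every river starting in $[-R,R]\times[0,R]$ is within $C\epsilon$ of some $X^z$, $z\in F$.

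If $R$ is large enough, the same holds for the other rivers. In the metric \eqref{metric}, all paths starting after time $R$ are close to each other. Those starting earlier at $|x|>R$ are, with high probability, kept in $\{|x|\ge R/4\}$ up to time $R$ by $X^{(\pm R/2,0)}$. They are then close to the outermost grid rivers.

Enlarging $F$, we may also assume that $\mathcal W_+$ is within $\epsilon$ of its paths from $F$ with probability at least $1-\epsilon$. Since $(X^z)_{z\in F}$ converges and $\epsilon$ is arbitrary, part 1 follows.

For part 2, choose powers of two $k_N$ with $k_N/N\to\infty$ and $n_N/(k_N\log k_N)\to\infty$. By Lemma \ref{column}, with probability tending to one the BRW array agrees with a fair array in rows $0,\dots,k_N$, to the right of column $\lfloor n_N/2\rfloor$. After rescaling, the complement of this region recedes to infinity, and so is negligible for \eqref{metric}. \qed

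\section{The decay law}

The core of the proof is a large deviation bound for many rivers at once, uniform in the pattern.

Fix an integer $b$. An \emph{$(n,W,T)$-bundle} consists of $n$ rivers from row $0$, at sites $i_1(k),\dots,i_n(k)$, and of integer sequences $Z_1,\dots,Z_n$ whose increments $\Delta Z_a(k)=Z_a(k+1)-Z_a(k)$ are the steps of these rivers. We require, for $0\le k\le T$, that
\begin{equation}\label{bundle}
\begin{gathered}
-W\le Z_1(k)<\dots<Z_n(k)\le W,\qquad |2i_a(k)+k-b|\le4W,\\
\tfrac12G_a(k)\le i_{a+1}(k)-i_a(k)\le G_a(k),\quad\text{where }G_a=Z_{a+1}-Z_a .
\end{gathered}
\end{equation}
In the application, $Z_a$ will be the location of the river in Rule 18.

\begin{Prop}\label{LD}
There is $c_0>0$ with the following property. Let $W\ge n\ge6$ and
\[
H=\frac{c_0\,nT}{W^2/n^2+W\log W}.
\]
If $\Pi$ has $q\le\min(H,W)$ insertions, then the stationary $\Pi$-array contains an $(n,W,T)$-bundle with probability at most $W^{5n}e^{-H}$.
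\end{Prop}

\begin{proof}
We may assume $H\ge n$, so that $c_0T\ge W^2/n^2+W\log W$. The constant $c_0$ will be taken small.

In any given row, at most $(5W)^{2n}$ values of $(i_a,Z_a)_{a\le n}$ satisfy \eqref{bundle}. Call them \emph{admissible}. Fix an admissible value in row $0$. Let $\zeta$ be the first row in which \eqref{bundle} fails, with $\zeta=0$ if one of the initial sites is empty. It suffices to prove that
\begin{equation}\label{goal}
\PP(\zeta>T)\le(n+2)e^{-H}.
\end{equation}

Let $w=4\lceil3W/n\rceil$, so that $12W/n\le w\le16W/n$. Let $\Psi(g)=g^2$ for $g\le w$ and $\Psi(g)=2wg-w^2$ for $g\ge w$. This function is convex, with derivative $2\min(g,w)$. With the convention $G_0=G_n=0$, put
\[
\alpha_a=\min(G_{a-1},w)-\min(G_a,w),\qquad
M=\sum_{k<T}\xi_k,\qquad \xi_k=\mathbf 1_{\{k<\zeta\}}\sum_{a=1}^n\alpha_a(k)\Delta Z_a(k).
\]
Let $S_a$ count the rows $k<T$ in which $G_a(k)\le w-2$ and rivers $a$ and $a+1$ make a move. In such a row $\Psi(G_a)$ exceeds its tangent-line approximation by $4$. On $\{\zeta>T\}$, the sum $\sum_{a=1}^{n-1}\Psi(G_a)$ stays in $[0,4wW]$. Summing its increments gives
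\begin{equation}\label{convex}
2M+4\sum_{a=1}^{n-1}S_a\le4wW\qquad\text{on }\{\zeta>T\}.
\end{equation}

\emph{Step 1: there are many moves.} On $\{\zeta>T\}$, each row has at most $n/3$ gaps $G_a$ larger than $w/2$, and so at least $n/2$ gaps of size at most $w/2$. Hence at least $n/4$ indices $a$ satisfy $G_a(k)\le w/2$ for at least $T/4$ rows $k<T$. Call these indices \emph{crowded}.

Fix $a$, and define episodes for rivers $a$ and $a+1$ as follows. Whenever no episode is running, start one at the first row $k<\zeta$ such that $k\le T-2w$, $G_a(k)\le w/2$, and the next $2w$ steps have no insertion. By \eqref{bundle}, the rivers are then $d\le w/2$ sites apart, so the episode lasts at most $2w$ steps. Its first $w/4$ moves start from gaps of at most $w-2$, so it contributes at least $\min(Q,d/2)$ to $S_a$.

If $a$ is crowded, its episodes have total length at least $T/4-2w(q+1)$. This is at least $T/8$, because $q+1\le2H\le2c_0nT/W$. By \eqref{super},
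\[
\PP\big(\zeta>T,\ a\text{ is crowded},\ S_a\le\gamma T/16\big)\le e^{-\gamma T/16}\le e^{-H}.
\]
Also $wW\le16c_0nT$. Thus \eqref{convex} shows that, outside an event of probability $ne^{-H}$,
\begin{equation}\label{low}
\zeta>T\quad\Longrightarrow\quad M\le-\gamma nT/64 .
\end{equation}

\emph{Step 2: the increments of $M$ in one block.} The rivers share their coins, so $\xi_k^2$ can be of order $n^2w^2$. We show that on average it is much smaller. Fix a row $k$, and let $V_k=\sum_{k\le j<k+w}\xi_j^2$. We claim that
\begin{equation}\label{block}
\E\Big[\exp\Big(\frac{V_k}{4000\,nw^2}\Big)\,\Big|\,\F_{k+w-10W}\Big]\le2^{r}\,(5W)^{2n}\,2^{w/2},
\end{equation}
where $r$ is the number of insertions in the $10W$ steps that precede row $k+w$.

Fix a deterministic admissible value in row $k$. For $\nu\in\Z$, let
\[
A_\nu=\{a:\nu w\le Z_a(k)<(\nu+1)w\},\qquad B_\nu=A_{\nu-3}\cup\dots\cup A_{\nu+3}.
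\]
Define $v_\nu\in\R^w$ as follows. If the sites $i_a(k)$, $a\in B_\nu$, are all occupied, follow their rivers and set
\[
v_\nu(j)=\sum_{a\in A_\nu}\alpha_a(j)\Delta Z_a(j),\qquad k\le j<k+w,
\]
for as long as the $Z_a(j)$, $a\in B_\nu$, remain strictly ordered. In all other cases set $v_\nu(j)=0$. If a neighbour of $a\in A_\nu$ lies outside $B_\nu$, the gap to it starts above $3w$ and stays above $w$. So $v_\nu$ involves only the rivers in $B_\nu$.

The rivers in $A_\nu$ span a length of at most $3w$ during the block, whence $\sum_{a\in A_\nu}|\alpha_a|\le10w$ while they are ordered. By \eqref{sym}, $v_\nu$ is a sequence of martingale differences bounded by $10w$. Therefore
\[
\E e^{\langle g,v_\nu\rangle}\le e^{50w^2|g|^2}\qquad\text{for all }g\in\R^w.
\]
If $|\nu-\nu'|\ge10$, then by \eqref{bundle} the sites indexed by $B_\nu$ and $B_{\nu'}$ are more than $w$ apart. By Lemma \ref{indep}, the vectors $v_\nu$ in one residue class modulo $10$ are independent. At most $n$ of the sets $A_\nu$ are nonempty. H\"older's inequality over the ten classes gives, for $v=\sum_\nu v_\nu$,
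\[
\E e^{\langle g,v\rangle}\le e^{500\,nw^2|g|^2}.
\]
Integrate this over a centred Gaussian vector $g$ with independent coordinates of variance $1/(2000nw^2)$. The result is
\[
\E\exp\big(|v|^2/(4000\,nw^2)\big)\le2^{w/2}.
\]

By Lemma \ref{indep} and $q\le W$, the vector $v$ is a function of $y_{k+w}$ on a deterministic interval of $10W$ sites. By Lemma \ref{regen}, conditioning on $\F_{k+w-10W}$ multiplies the last bound by at most $2^r$. Finally, $V_k$ is at most the maximum of $|v|^2$ over the admissible values. Summing over these proves \eqref{block}.

\emph{Step 3: all blocks.} Take the blocks starting at $k=0,w,2w,\ldots$, with $k<T$, and distribute them cyclically into $h=\lceil10W/w\rceil\le n$ classes. A class has at most $T/W$ blocks, and their stretches of $10W$ steps in \eqref{block} are disjoint. Put
\[
\Lambda=\frac TW\Big(\frac Wn+n\log W\Big),
\]
so that $q\le H\le\Lambda$. Applying \eqref{block} successively within each class, and then Jensen's inequality over the classes, we get
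\[
\E\exp\Big(\frac{1}{4000\,nw^2h}\sum_{k<T}\xi_k^2\Big)\le e^{C\Lambda}.
\]
Since $nw^2h\le256W^2$, it follows that $\sum_{k<T}\xi_k^2\le CW^2\Lambda$ outside an event of probability $e^{-\Lambda}\le e^{-H}$.

\emph{Step 4: conclusion.} We use the exponential inequality for conditionally symmetric increments \cite{dlP}. By \eqref{sym} and $\cosh x\le e^{x^2/2}$, we have $\E\exp(-\lambda M-\frac12\lambda^2\sum_{k<T}\xi_k^2)\le1$ for all $\lambda$. Optimizing in $\lambda$,
\[
\PP\Big(M\le-\frac{\gamma nT}{64},\ \sum_{k<T}\xi_k^2\le CW^2\Lambda\Big)
\le\exp\Big(-\frac{c\,n^2T^2}{W^2\Lambda}\Big)=e^{-cH/c_0}.
\]
Here $c$ does not depend on $c_0$, so the right side is at most $e^{-H}$ for small $c_0$. With \eqref{low} and Step 3, this proves \eqref{goal}.
\end{proof}

We now return to Rule 18. Each one of $\omega_{t+1}$ has exactly one neighbouring one in $\omega_t$, its \emph{parent}. Give a one of $\omega_t$ at location $z$, with $\kappa$ kinks to its left, the \emph{index}
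\begin{equation}\label{index}
i=(z+\kappa+t+\theta)/2 .
\end{equation}
Here $\theta\in\{0,1\}$ is fixed by the phase on the far left so that $i$ is an integer. The \emph{reduced row} $x_t$ is the indicator of the set of these indices.

By Lemma \ref{linear}, for any horizon $u$ the rows $y_k=x_{u-k}$, $0\le k\le u$, satisfy \eqref{chain} for a random pattern $\Pi^*$ with $(K_0-K_u)/2$ insertions. Their rivers are the ancestral lines. The pattern $\Pi^*$ depends on the rows, and the next lemma pays for this dependence.

Call a configuration \emph{$W$-confined} if every kink has its left end at most $W$ and its right end at least $-W$.

\begin{lemma}\label{compare}
Let $t\ge4$ and $2\le W\le t$, and let $u\le t$. Let $\omega_0$ be a disturbance of radius $R$ with at most $K\le W$ kinks. For each pattern $\Pi$ with at most $K/2$ insertions, let $\mathcal A_\Pi$ be an event of probability at most $\beta$ for the stationary $\Pi$-array. If these events are determined by rows $0,\dots,u-2R-2$, then
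\[
\PP\big(\omega_0,\dots,\omega_{u-1}\text{ are $W$-confined},\ (x_{u-k})_k\in\mathcal A_{\Pi^*}\big)\le t^{2K}\beta .
\]
If they are determined by rows $0,\dots,u$, the same holds with an extra factor $2^{2R+2}$.
\end{lemma}

\begin{proof}
Under confinement, Lemma \ref{linear} and \eqref{index} show that a site $i$ erased between times $r$ and $r+1$ satisfies $|2i-r|\le4W$. So $\Pi^*$ takes at most $(5t^2)^{K/2}$ values.

Fix one such value $\Pi$. Starting from $y_u=x_0$, compute $y_{u-1},\dots,y_0$ by \eqref{chain}, whether or not $\Pi^*=\Pi$. By Lemma \ref{linear}, $x_0$ equals a fixed word $a$ on an interval $I$ of at most $2R+2$ sites, and has independent fair bits elsewhere. The rows just computed therefore have the law $\PP^\Pi(\,\cdot\mid y_u|_I=a)$, where $\PP^\Pi$ is the law of the stationary $\Pi$-array.

The conditioning event has probability $2^{-|I|}$, which gives the second claim. In the first case, Lemma \ref{regen} gives
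\[
\PP^\Pi(\mathcal A_\Pi\mid y_u|_I=a)
=2^{|I|}\,\E^\Pi\big[\mathbf 1_{\mathcal A_\Pi}\PP^\Pi(y_u|_I=a\mid\F_{u-|I|})\big]\le2^{K/2}\beta .
\]
Sum over $\Pi$ and use $10t^2\le t^4$.
\end{proof}

\subsection*{Proof of Theorem \ref{decay}}

Write $\ell=\log t$, and let $t$ be large.

\emph{Part 1.} By conditioning on more sites, we may replace $L$ by $\max(L,\lceil\sqrt t\,\rceil)$. It thus suffices to treat $L\ge\sqrt t$ and to bound $K_t$ by $\ell^5L/\sqrt t$.

Put $W=\lceil L\ell^4\rceil$ and $m=2W+6$. Let $n_*=\lfloor\ell^5L/\sqrt t\rfloor$, let $J$ be minimal with $2^Jn_*\ge2L+2$, and let $n_j=2^{J-j}n_*$. Then $K_0\le n_0\le8L$ and $J\le\ell$. For $1\le j\le J$, define
\[
T_j=\Big\lceil\frac{10\,\ell}{c_0}\Big(\frac{W^2}{n_j^2}+W\ell\Big)\Big\rceil,\qquad s_0=0,\qquad s_j=s_{j-1}+m+T_j .
\]
Since $L\le t/\ell^8$,
\[
s_J\le C\big(\ell W^2/n_*^2+\ell^3W\big)\le Ct/\ell<t .
\]
Let $\sigma$ be the first time at which the configuration is not $W$-confined. By Lemma \ref{markov}, on $\{\sigma>s\}$ we may restart the process at time $s$ from a disturbance of radius $R=W+2$. Note that $2R+2=m$.

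\emph{The number of kinks halves at each stage.} Let
\[
\mathcal B_j=\{\sigma>s_j,\ K_{s_{j-1}}\le2n_j,\ K_{s_j}>n_j\}.
\]
On this event, take the first $n_j+1$ kinks at time $s_j$, and follow the ancestors of the right ends of the first $n_j$. By Lemma \ref{linear}, at every earlier time there is a kink between any two of these ancestors, a kink to the left of the first, and a kink to the right of the last. Their locations are therefore distinct and lie in $[-W,W]$. The other conditions in \eqref{bundle} follow from \eqref{index}, with $b=m+T_j$, because two ones at distance $G$ have between $0$ and $G$ kinks between them.

So these ancestral lines form an $(n_j,W,T_j)$-bundle. The pattern has at most $n_j$ insertions, and $H\ge10\,\ell n_j$. Proposition \ref{LD} and Lemma \ref{compare}, with $u=m+T_j$, yield
\[
\PP(\mathcal B_j)\le t^{4n_j}\,W^{5n_j}\,t^{-10n_j}\le t^{-n_j}.
\]
Outside $\bigcup_j\mathcal B_j$, we have $K_{s_j}\le n_j$ whenever $s_j<\sigma$.

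\emph{The kinks stay confined.} Suppose that no $\mathcal B_j$ occurs and that $\sigma\le s_J$. Say that some kink at time $\sigma$ has its left end beyond $W$; the other case is treated in the same way. Each ancestor of this left end has a kink to its right. The ancestral line therefore lies in $[-t,t]$, and goes from $W+1$ at time $\sigma$ to at most $L$ at time $0$.

Divide time into period $0$, equal to $[0,m]$, and periods $j=1,\dots,J$, equal to $[s_{j-1}+m,s_j+m]$. Let
\[
\Delta_0=\sqrt{32\,mL\ell},\qquad\Delta_j=\sqrt{32\,T_jn_j\ell}.
\]
Summing geometric series,
\[
\sum_{j=0}^J\Delta_j\le C\big(\ell W/\sqrt{n_*}+\ell^{3/2}\sqrt{WL}\big)\le CW/\sqrt\ell<W-L .
\]
Hence, for some $j$, the line travels more than $\Delta_j$ between the beginning of period $j$ and some time of that period not later than $\sigma$.

Suppose $j\ge1$. Then $s_{j-1}<\sigma$, so $K_{s_{j-1}}\le2n_j$, and the period has length at most $2T_j$. In any $\Pi$-array, a given number of at most $2T_j$ steps of a river sum to more than $\Delta_j$ in absolute value with probability at most $2t^{-8n_j}$. There are at most $t$ choices of the final time and $5t$ choices of the starting site. Lemma \ref{compare}, applied from time $s_{j-1}$, bounds the probability of this case by
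\[
10t^2\cdot t^{4n_j}\cdot t^{-8n_j}\le t^{-n_j}.
\]
For $j=0$, the second claim of Lemma \ref{compare}, with $R=L$, gives the bound
\[
10t^2\cdot2^{2L+2}\,t^{4L+4}\cdot t^{-16L}\le t^{-n_*}.
\]

Altogether, $K_t\le K_{s_J}\le n_*$ outside an event of probability at most $(2J+1)t^{-n_*}\le e^{-\ell^5}$.

\emph{Part 2.} The parity of $K_t$ is conserved, so one kink suffices if $L\le\ell\sqrt t$. Otherwise, let $K=\lceil L/(\ell\sqrt t)\rceil$ and $g=\lfloor\ell\sqrt t/8\rfloor$, so that $Kg\le L/4$. Take a row $x$ of independent fair bits. Place $x(i)$ at location $2i-\#\{1\le a\le K:ag<i\}$, and put zeros elsewhere. Conditionally on its restriction to $[-L,L]$, this configuration is a disturbance of radius $L$.

The rows $y_k=D^{t-k}x$, $0\le k\le t$, form a stationary fair array. For $1\le a<K$, pick an occupied site of row $0$ within $g/8$ of $(a+\frac12)g+t/2$. Outside an event of probability $CKe^{-c\ell^2}\le1/2$, all these sites exist and the $a$-th river reaches row $t$ in $(ag,(a+1)g]$. In that case $\omega_0$ has $K$ kinks, its reduced row is $x$, and the $K-1$ rivers separate the kinks.

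Suppose that at a time $r<t$ we still have $x_r=D^rx$ and $K$ kinks separated by the rivers. If two kinks belonged to one cluster, in the sense of Lemma \ref{linear}, the river between them would pass through a one that is neither first nor last in its cluster. Such a one has no child, a contradiction. So $x_{r+1}=D^{r+1}x$ and no kink is lost. Since the parent map preserves order, the kinks remain separated. By induction, $K_t=K$.

Thus $\PP(K_t=K)\ge1/2$, and the same holds conditionally on at least one word on $[-L,L]$. \qed

\section{Appendix}

In the first two lemmas, $\omega_0$ is a disturbance of radius $L$. Outside a finite interval, $\omega_t$ is then in a pure phase on each side, so it has infinitely many ones in both directions. A \emph{cluster} is a maximal sequence of consecutive ones whose successive distances are at most $2$. Almost surely all clusters are finite.

\begin{lemma}\label{linear}
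\begin{enumerate}
\item The parent map weakly preserves order, and there is a kink between the parents of the two ends of any kink.
\item We have $x_{t+1}=E_ADx_t$ with $|A|=(K_t-K_{t+1})/2$. A cluster containing $j$ kinks contributes to $A$ the indices of the right ends of its first $\lfloor j/2\rfloor$ kinks. The displacement from a one to its parent is the corresponding river step.
\item $K_0$ is deterministic and at most $2L+2$. The row $x_0$ is deterministic on an interval of at most $2L+2$ sites, and has independent fair bits elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule 18 replaces a cluster running from $z_1$ to $z_2$ by two ones, at $z_1-1$ and $z_2+1$, with parents $z_1$ and $z_2$. This preserves order. Two ones at odd distance have parents at odd distance, which proves 1.

By \eqref{index}, consecutive ones at distance $d$ have indices that differ by $\lceil d/2\rceil$. A cluster is thus a maximal run $[i_1,i_2]$ of ones in $x_t$. It gives $Dx_t$ ones at $i_1$ and $i_2+1$, with zeros between them, and the steps from these two sites are $+1$ and $-1$. If the cluster contains $j$ kinks, its two children are at distance $2(i_2+1-i_1)-j$. Their indices therefore differ by $i_2+1-i_1-\lfloor j/2\rfloor$, and they form a kink exactly when $j$ is odd. The distance across the space between two clusters decreases by $2$, so the difference of indices decreases by $1$, as it does in $Dx_t$. Far to the left, the child at $z_1-1$ has index $i_1$. This proves 2.

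For 3, the word and the two parities determine $K_0$, and determine $\kappa$ for each one in $[-L,L]$. At most $2L+2$ pairs of consecutive ones can be kinks. The ones to the left of $-L$ have $\kappa=0$, and those to the right of $L$ have $\kappa=K_0$. By \eqref{index}, the fair bits fill two half-lines of indices, whose endpoints differ by at most $(2L+4+K_0)/2\le2L+3$.
\end{proof}

\begin{lemma}\label{markov}
Let $W\ge L$, and let $\sigma$ be the first time at which the configuration is not $W$-confined. Let $\mathcal G_s$ be generated by $\omega_r(z)$ for $r\le s$ and $|z|\le W+2$. Then $\{\sigma>s\}\in\mathcal G_s$. On this event, given $\mathcal G_s$, the configuration $\omega_s$ is a disturbance of radius $W+2$.
\end{lemma}

\begin{proof}
Being $W$-confined means that all ones beyond $W$ have the parity of the phase on the far right, and likewise on the left. The claim is clear for $s=0$.

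Assume it for $s$, and work on $\{\sigma>s\}$. Condition further on $\omega_s(\pm(W+3))$. This determines $\omega_{s+1}$ on $[-W-2,W+2]$. Let $z>W+1$. If $z$ does not have the parity of the right phase at time $s+1$, then $\omega_{s+1}(z)=0$. If it does, then
\[
\omega_{s+1}(z)=\omega_s(z-1)+\omega_s(z+1).
\]
Taken from left to right, each of these sums with $z>W+2$ involves a new fair bit $\omega_s(z+1)$, so they are independent and fair. The same holds independently on the left. Whether $\sigma>s+1$ depends only on $\omega_{s+1}(\pm(W+1))$.
\end{proof}

\begin{lemma}\label{column}
Let $h$ be a power of two and $n\ge h$. The BRW array can be coupled with a fair array having the same top row so that, with probability at least $1-h|2p-1|^{\lfloor n/h\rfloor}$, they agree in rows $0,\dots,h$ to the right of column $n$.
\end{lemma}

\begin{proof}
In both arrays, this region is the same function of $(y_0(i))_{i>n}$ and of the column $(y_k(n))_{1\le k\le h}$, and these two are independent. In the fair array the column is uniform. In the BRW array \cite{CHS},
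\[
y_k(n)=\sum_{r=0}^{n-1}\binom{k-1+r}{k-1}y_0(n-r).
\]
By Lucas' theorem, for $k\le h$ the coefficients modulo $2$ have period $h$ in $r$. The column is therefore obtained from the $h$ sums of $y_0(n-r)$ over the residue classes of $r$ by applying the symmetric Pascal matrix, whose determinant is $1$. These sums are independent, and each is within $|2p-1|^{\lfloor n/h\rfloor}$ of a fair bit in total variation.
\end{proof}

\end{document}
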